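\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\Cp}{\mathbb{C}^+}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
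\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\allowdisplaybreaks

\begin{document}

\title{Density of the free additive convolution of arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the density of a free additive convolution without any regularity hypothesis on the two factors. We prove that, outside an explicit finite set, it is locally H\"older continuous with the optimal exponent $1/3$. At every zero its ratio to the cubic root has a finite limit, at every edge so does its ratio to the square root, and we determine when these limits are positive. We find the optimal condition on the factors under which square and cubic roots are the only rates of decay. For factors with power law behavior we list the rates of decay and divergence for all exponents in $(-1,\infty)$, with atoms allowed. The results on local behavior also cover the free convolution semigroup.
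\end{abstract}

\maketitle

\section{Introduction}

The free additive convolution $\mu_1\boxplus\mu_2$ \cite{Voi86,BV93} is the law of a sum of two free self-adjoint variables with laws $\mu_1$ and $\mu_2$. It is far more regular than the classical convolution. If neither factor is a point mass, it has finitely many atoms \cite{BV98} and no singular continuous part, and its density is continuous outside a finite set and analytic where it is positive and finite \cite{Bel08,Bel14,BBH22}. These results rest on analytic subordination \cite{Voi93,Bia98,BB07}. They do not say how fast the density reaches zero.

That question has been answered under hypotheses of two kinds. In the first, one factor is special. Biane \cite{Bia97} proved that the density is $O(|x-E|^{1/3})$ at a zero $E$ when $\mu_2$ is semicircular. Bercovici, Wang and Zhong \cite{BWZ} extended this to freely infinitely divisible $\mu_2$ and to the semigroup $\mu^{\boxplus t}$. In the second, both factors are of Jacobi type: they live on finitely many intervals, with densities comparable to powers of the distance to the endpoints, and the exponents lie in $(-1,1)$. Bao, Erd\H{o}s and Schnelli \cite{BES20} obtained square root edges in the one-cut case. Building on \cite{MS}, Moreillon \cite[Theorem 2.13]{Mor} proved that in the multi-cut case each zero on the boundary of the set of positivity is a square root edge or a cubic root cusp. He also analyzed $\mu^{\boxplus t}$ near its atoms and divergences. Belinschi, Bercovici and Ho \cite{BBH24} removed the Jacobi hypothesis from the bounds of \cite{BES20,MS} on the number of components of the support.

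Larger exponents lead to other rates. With a semicircular factor this was shown by Lee and Schnelli \cite{LS16} and by Claeys, Kuijlaars, Liechty and Wang \cite{CKLW}; see also \cite[Appendix B]{BWZ}. Edges of convolutions of Jacobi measures with exponents above one are the subject of the unpublished report \cite{Imb}, with which we have not made a detailed comparison. For two multi-cut factors a richer behavior is anticipated in \cite{Mor}.

In this paper we remove both kinds of hypotheses. Theorem~\ref{thm:holder} gives the H\"older exponent $1/3$ for arbitrary factors. Theorem~\ref{thm:dichotomy} extends Moreillon's dichotomy to the largest possible class of measures, which contains, for instance, the Cantor measure. Theorem~\ref{thm:general} describes an arbitrary zero for arbitrary factors. Theorem~\ref{thm:power} gives the rates for the whole range of exponents, including the rates at atoms and divergences of the convolution of two different measures.

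The H\"older estimate follows from a bound $|m'|\le C(\im m)^{-2}$ on the Cauchy-Stieltjes transform. This is the route of \cite{Bia97} and, for the vector Dyson equation, of \cite{AEK}. Stability of the subordination equations in the bulk was proved in \cite{BES16}. We obtain stability up to the zeros of the density, and through the poles of the subordination functions, from a quantitative Schwarz--Pick lemma. For the local analysis we use the description of subordination by Denjoy--Wolff points \cite{BB07,BBH22} and the classical reduction of Julia and Nevanlinna; see \cite{AY}. In these terms, the nonvanishing of a third derivative proved in \cite{Mor} is an instance of the boundary Schwarz lemma of Burns and Krantz \cite{BK}. The new difficulty is that the subordination functions may run tangentially into the supports of the factors, where no Taylor expansion exists. Proposition~\ref{prop:critical} overcomes it by comparing the equations at such points with one fixed function on a vertical line.

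\textit{Organization of the paper:} Section~\ref{sec:results} states the results and Section~\ref{sec:prelim} collects facts on Pick functions. Section~\ref{sec:sub} studies the subordination functions and proves Theorem~\ref{thm:holder}. Section~\ref{sec:local} proves Theorems~\ref{thm:dichotomy} and~\ref{thm:general}, and Section~\ref{sec:power} proves Theorem~\ref{thm:power}.

\textit{Notation:} $\Cp$ is the upper half-plane and $\Rh=\R\cup\{\infty\}$. Arguments of points of $\Cp\cup\R$ are taken in $[0,\pi]$. The letters $c,C$ denote positive constants that may change. We write $A\asymp B$ if $cA\le B\le CA$, and $A\sim B$ if $A/B\to1$. For a finite measure $\nu$ we put $m_\nu(z)=\int(u-z)^{-1}\nu(\dd u)$ and $F_\nu=-1/m_\nu$.

\section{Statement of results}\label{sec:results}

We treat the convolution of two measures and the semigroup together.

\begin{assumption}\label{ass:main}
One of the following holds.
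\begin{enumerate}
\item[(A)] $\mu_1,\mu_2$ are Borel probability measures on $\R$. Both supports have at least two points, and one has at least three. We put $m=m_{\mu_1\boxplus\mu_2}$.
\item[(B)] $\mu_1$ is a Borel probability measure whose support has at least three points, and $\mu_2=t^{-1}\delta_0$ with $t>1$. We put $m(z)=m_{\mu_1^{\boxplus t}}(tz)$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. It only excludes translations and convolutions of two-point measures, for which $m$ solves a quadratic equation. Let $F=-1/m$ and $h_j(\omega)=F_{\mu_j}(\omega)-\omega$. By \cite{Bia98,BB07,BB04} there are analytic maps $\omega_1,\omega_2:\Cp\to\Cp$ with
\begin{equation}\label{eq:sub}
\omega_1=z+h_2(\omega_2),\qquad \omega_2=z+h_1(\omega_1),\qquad F=F_{\mu_j}(\omega_j)=\omega_1+\omega_2-z .
\end{equation}
In case (B), $h_2(\omega)=(t-1)\omega$ and $\omega_1(z)=\omega_t(tz)$, where $\omega_t$ is the usual subordination function of the semigroup. We define the finite set
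\[
\cS:=\{a_1+a_2:\ \mu_1(\{a_1\})+\mu_2(\{a_2\})\ge1\}.
\]
For real $x\notin\cS$ we put $\rho(x)=\pi^{-1}\im m(x+\ii0)$. This is the density of $\mu_1\boxplus\mu_2$ at $x$, or of $\mu_1^{\boxplus t}$ at $tx$.

\subsection{H\"older regularity}

\begin{theorem}\label{thm:holder}
The function $m$ extends continuously to $(\Cp\cup\R)\setminus\cS$. For each compact subset $\mathcal C$ of this set there is a constant $C$ such that
\[
|m'(z)|\le\frac{C}{(\im m(z))^2}\quad(z\in\mathcal C\cap\Cp),\qquad |m(z)-m(z')|\le C|z-z'|^{1/3}\quad(z,z'\in\mathcal C).
\]
Moreover $\rho^3$ is locally Lipschitz on $\R\setminus\cS$.
\end{theorem}

Cusps show that the exponent $1/3$ is optimal. The constants are locally uniform in the measures, which gives the following estimate in terms of the L\'evy distance $d_L$.

\begin{corollary}\label{cor:stab}
In case \textup{(A)}, let $\mathcal C\subset\R\setminus\cS$ be compact. If $\mu_1^*,\mu_2^*$ are probability measures and $d=d_L(\mu_1,\mu_1^*)+d_L(\mu_2,\mu_2^*)$ is small enough, then $\mu_1^*\boxplus\mu_2^*$ has a continuous density $\rho^*$ near $\mathcal C$, and $\sup_{\mathcal C}|\rho^*-\rho|\le Cd^{1/4}$. The exponent $1/4$ is optimal.
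\end{corollary}

\subsection{Square and cubic roots}
We say that a measure $\nu$ satisfies condition (U) if
\begin{equation}\tag{U}
\int\frac{\nu(\dd u)}{(u-a)^2}=\infty\ \text{ for all }a\in\supp\nu,\qquad \int u^2\,\nu(\dd u)=\infty\ \text{ if $\supp\nu$ is unbounded}.
\end{equation}
Let $\cV$ consist of the points outside $\cS$ on the boundary of $\{x\in\R\setminus\cS:\rho(x)>0\}$.

\begin{theorem}\label{thm:dichotomy}
\textup{(1)} Suppose that $\mu_1$ and $\mu_2$ satisfy \textup{(U)}, and let $E\in\cV$. Then there is $C>0$ such that one of the following holds as $x\to E$.
\begin{itemize}
\item $\rho=0$ on one side of $E$, and $\rho(x)=C|x-E|^{1/2}+O(|x-E|^{3/2})$ on the other.
\item $\rho(x)=C|x-E|^{1/3}+O(|x-E|^{2/3})$ on both sides of $E$.
\end{itemize}
In particular, $\cV$ is finite if the supports are compact and $\cS$ is empty.

\textup{(2)} Suppose that a probability measure violates \textup{(U)}. Then its convolution with a suitable Jacobi measure with exponents in $(-1,1)$ has a point $E\in\cV$ at which $\rho(x)=o(|x-E|)$.
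\end{theorem}

\begin{remark}
A compactly supported $\nu$ satisfies (U) if $\liminf_{r\downarrow0}r^{-2}\nu([a-r,a+r])>0$ for all $a\in\supp\nu$. This covers Jacobi measures with exponents in $(-1,1]$ and finitely many atoms, finitely supported measures, and the Cantor measure. Thus (1) contains \cite[Theorem 2.13]{Mor}, and (2) shows that its hypothesis cannot be weakened further.
\end{remark}

To describe the general case, let $\cZ=\cS\cup\{x\notin\cS:\rho(x)=0\}$, and for $E\in\R$ let
\[
\Phi_E(\omega):=E+h_2\big(E+h_1(\omega)\big).
\]
Fix $E\in\cZ$. We shall see that the limits $a_j=\omega_j(E)$ exist in $\Rh$ and that at most one of them is infinite, and neither in case (B). We label the measures so that $a_1$ is finite. Then $a_1$ is the Denjoy--Wolff point of $\Phi_E$, with angular derivative $\lambda\in(0,1]$. The function
\begin{equation}\label{eq:defK}
\cK(w):=\frac1w-\frac{\lambda}{\Phi_E(a_1+w)-a_1}
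\end{equation}
maps $\Cp$ to itself. We define a scale $R(\xi)$, $\xi>0$, by
\begin{equation}\label{eq:defR}
R=\xi\quad\text{if }\lambda<1,\qquad\qquad R^2|\cK(\ii R)|=\xi\quad\text{if }\lambda=1 .
\end{equation}
Let $\phi_j(u)=u-a_j$ if $a_j$ is finite and $\phi_j(u)=-1/u$ if $a_j=\infty$. Put
\[
M_p:=\sum_{j=1}^2\int|\phi_j(u)|^{-p}\mu_j(\dd u)\quad(E\notin\cS),\qquad M_p:=\sum_{j=1}^2\int_{u\ne a_j}|\phi_j(u)|^{2-p}\mu_j(\dd u)\quad(E\in\cS).
\]
If $M_3<\infty$, the limit $\gamma:=\lim_{r\downarrow0}\cK(\ii r)$ exists and is real. When $\lambda=1$ and $\Phi_E$ is analytic at $a_1$, it equals $\Phi_E''(a_1)/2$. Finally, put $v(z)=m(z)-m(E)$ if $E\notin\cS$, and $v(z)=F(z)$ if $E\in\cS$.

\begin{theorem}\label{thm:general}
Let $E\in\cZ$. Then
\begin{equation}\label{eq:master}
|v(z)|\asymp R(|z-E|)\qquad\text{as $z\to E$ in $\Cp\cup\R$}.
\end{equation}
If $E\notin\cS$, then the following hold as well.
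\begin{enumerate}
\item If $\lambda<1$, then $\rho(x)=o(|x-E|)$.
\item The two-sided limit $\lim_{x\to E}\rho(x)/|x-E|^{1/3}$ exists and is finite. It is positive if and only if $\lambda=1$, $M_4<\infty$ and $\gamma=0$.
\item If $\rho=0$ on one side of $E$, then the limit of $\rho(x)/|x-E|^{1/2}$ from the other side exists and is finite. It is positive if and only if $\lambda=1$ and $M_3<\infty$.
\end{enumerate}
\end{theorem}

The positive limits are computed in \eqref{eq:cusp} and \eqref{eq:edge}.

\subsection{Power laws with arbitrary exponents}

\begin{assumption}\label{ass:power}
Let $E\in\cZ$. For $j=1,2$ and both signs there is $\beta_j^\pm\in(-1,\infty]$ such that, on some interval $\pm(0,\varepsilon)$, the image of $\mu_j$ under $\phi_j$ is absolutely continuous with density $\asymp|s|^{\beta_j^\pm}$. The exponent $\infty$ means that the interval carries no mass.
\end{assumption}

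This holds at every $E\in\cZ$ for Jacobi measures with any exponents in $(-1,\infty)$ and finitely many atoms. With $\xi=|x-E|$ and $R=R(\xi)$, we set
\[
\begin{array}{lll}
\beta_\pm:=\min_j\beta_j^\pm,&\qquad\varrho(x):=\rho(x),&\qquad\text{if }E\notin\cS,\\[2pt]
\beta_\pm:=2+\min_j\beta_j^\pm,&\qquad\varrho(x):=R^2\rho(x),&\qquad\text{if }E\in\cS,
\end{array}
\]
and $\beta:=\min\{\beta_+,\beta_-\}$. Small positive numbers raised to the power $\infty$ are read as $0$.

\begin{theorem}\label{thm:power}
Under Assumption~\ref{ass:power} we have $\beta>1$. As $\xi\downarrow0$, the quantities $R$ and $\varrho(E\pm\xi)$ are comparable to the entries of the following table, in which $\ell=|\log\xi|$, $L=\re\cK(\ii R)$ and $L_\pm=\max\{\pm L,0\}$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{cl|c|c|c}
&&R&\varrho(E-\xi)&\varrho(E+\xi)\\ \hline
\mathrm{(a)}&\lambda<1&\xi&\xi^{\beta_-}&\xi^{\beta_+}\\
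\mathrm{(b)}&\lambda=1,\ \beta<2&\xi^{1/\beta}&R^{1+\beta_--\beta}&R^{1+\beta_+-\beta}\\
\mathrm{(c)}&\lambda=1,\ \beta_-=2<\beta_+&(\xi/\ell)^{1/2}&R&R^{\beta_+-1}/\ell\\
\mathrm{(d)}&\lambda=1,\ \beta_-=\beta_+=2&(\xi/(1+|L|))^{1/2}&R/(1+L_+)&R/(1+L_-)\\
\mathrm{(e)}&\lambda=1,\ \beta>2,\ \gamma<0&\xi^{1/2}&R&R^{\beta_+-1}\\
\mathrm{(f_1)}&\lambda=1,\ 2<\beta<3,\ \gamma=0&\xi^{1/\beta}&R&R\\
\mathrm{(f_2)}&\lambda=1,\ \beta=3,\ \gamma=0&(\xi/\ell)^{1/3}&R&R\\
\mathrm{(f_3)}&\lambda=1,\ \beta>3,\ \gamma=0&\xi^{1/3}&R&R
\end{array}
\]
The two remaining cases, $\beta_+=2<\beta_-$ and $\gamma>0$, are the mirror images of \textup{(c)} and \textup{(e)}.
\end{theorem}

\begin{remark}
(1.) In row (d), $L=O(\ell)$ depends on more than the exponents. If it is bounded, then $\varrho\asymp\xi^{1/2}$ on both sides.

(2.) For $E\in\cS$, we have $\lambda=1$ exactly when $\mu_1(\{a_1\})+\mu_2(\{a_2\})=1$. In case (B) and for fixed $t$, the table returns the orders found in \cite[Theorems 2.8 and 2.10]{Mor}, without the H\"older hypothesis made there. We do not recover the leading constants of those theorems, nor do we treat the regimes of \cite{Mor} in which $t$ varies. For semicircular $\mu_2$ and special values of $\beta$, the rates in rows (a), (d), (e) and $\mathrm{(f_3)}$ appear in \cite{CKLW}, and row (a) at an outer edge appears in \cite{LS16}.
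\end{remark}

\section{Preliminaries}\label{sec:prelim}

A Pick function is an analytic map $f:\Cp\to\Cp\cup\R$. It has a Nevanlinna representation $f(w)=c_f+\int_{\Rh}\frac{1+uw}{u-w}\sigma(\dd u)$, with $c_f$ real and $\sigma$ finite. With $e_w(u)=\sqrt{1+u^2}/(u-w)$ and $e_w(\infty)=1$, we have
\begin{equation}\label{eq:kernel}
J_f(w):=\frac{\im f(w)}{\im w}=\int|e_w|^2\,\dd\sigma,\qquad\frac{f(w)-f(w')}{w-w'}=\int e_we_{w'}\,\dd\sigma .
\end{equation}
We also put $J_f(0):=\int e_0^2\,\dd\sigma\in[0,\infty]$. If $f$ has continuous real boundary values on an open interval, then $\sigma$ does not charge that interval, $f$ continues analytically across it, and $f'>0$ there unless $f$ is constant.

\begin{lemma}\label{lem:pick}
Let $f$ be a Pick function.
\begin{enumerate}
\item[(i)] We have $|f(w)-f(w')|\le|w-w'|\sqrt{J_f(w)J_f(w')}$ and $|f'|\le J_f$. If $|w|\le A|w'|$ and $|w'|\le A\im w'$, then $J_f(w')\le C_AJ_f(w)$.
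\item[(ii)] We have $\liminf_{w\to0}J_f(w)\ge J_f(0)$, and $J_f(\ii r)$ increases to $J_f(0)$ as $r\downarrow0$. Suppose $J_f(0)<\infty$. Then $f(0):=\lim_{r\downarrow0}f(\ii r)$ exists and is real, and $|f(w)-f(0)|\le|w|\sqrt{J_f(w)J_f(0)}$. With $f'(0):=J_f(0)$,
\[
f(w)=f(0)+f'(0)w+o(|w|)
\]
along every sequence $w\to0$ on which $J_f$ is bounded, in particular nontangentially.
\item[(iii)] If $0<J_f(0)<\infty$, then $\cR f(w):=\frac1w-\frac{f'(0)}{f(w)-f(0)}$ is a Pick function. It is constant only if $f$ is a M\"obius automorphism of $\Cp$, and
\begin{equation}\label{eq:JR}
J_f(w)=\frac{|f(w)-f(0)|^2}{f'(0)|w|^2}\big(1+|w|^2J_{\cR f}(w)\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:kernel}, the Cauchy--Schwarz inequality, and $|u-w|\le(1+A+A^2)|u-w'|$. The first two claims of (ii) are Fatou's lemma and monotone convergence. If $e_0\in L^2(\sigma)$, then \eqref{eq:kernel} holds for $w'=0$. Along a sequence with $J_f(w)$ bounded, the functions $e_w$ are bounded in $L^2(\sigma)$ and tend to $e_0$ almost everywhere, hence weakly. This proves (ii). Taking imaginary parts in the definition of $\cR f$ gives \eqref{eq:JR}, and the inequality in (ii) then shows $J_{\cR f}\ge0$. If $\cR f$ is constant, solving for $f$ shows that it is an automorphism.
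\end{proof}

Put $\delta(w):=\im w/|w+\ii|^2$. This function is continuous on $\Cp\cup\Rh$ and vanishes exactly on $\Rh$. The next lemma is a form of the Schwarz--Pick lemma for derivatives; compare \cite{Bea}.

\begin{lemma}\label{lem:SP}
Let $f:\Cp\to\Cp$ be analytic, with $f(\ii)$ in a fixed compact subset of $\Cp$. Then $\delta(f(w))\ge c\,\delta(w)$. If also $|f'(\ii)|\le\vartheta\im f(\ii)$ with $\vartheta<1$, then
\[
1-\frac{|f'(w)|}{J_f(w)}\ge c\,(1-\vartheta)\,\delta(w)\,\delta(f(w)).
\]
The constant $c$ depends only on the compact set.
\end{lemma}

\begin{proof}
Composing with an affine map changes $\delta(f)$ by a bounded factor, so we may assume $f(\ii)=\ii$. The coordinate $s=(w-\ii)/(w+\ii)$ satisfies $1-|s|^2=4\delta(w)$. In it, $f$ becomes $s\,b(s)$ with $|b|\le1$, which gives the first claim. For the second we have $|b(0)|\le\vartheta$. Write $p=|s|$ and $q=|b(s)|$. The Schwarz--Pick lemma gives $|b'(s)|\le(1-q^2)/(1-p^2)$, so
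\[
\frac{|f'|}{J_f}\le\frac{q(1-p^2)+p(1-q^2)}{1-p^2q^2}=1-\frac{(1-p)(1-q)}{1+pq}.
\]
It also gives $q\le(\vartheta+p)/(1+\vartheta p)$, that is, $1-q\ge(1-\vartheta)(1-p)/(1+\vartheta p)$. Hence $1-pq\le(1-p)+(1-q)\le3(1-q)/(1-\vartheta)$. Since $1-p\ge2\delta(w)$ and $1-pq\ge2\delta(f(w))$, the claim follows.
\end{proof}

We recall the Denjoy--Wolff theorem. An analytic self-map of $\Cp$ other than the identity has exactly one point that is either a fixed point in $\Cp$ or a boundary fixed point with angular derivative at most one. We also recall from \cite[Proposition 2.2]{Maa} that, for a probability measure $\nu$, the limit of $Y\im(F_\nu(\ii Y)-\ii Y)$ as $Y\to\infty$ is the variance of $\nu$, finite or not.

Under Assumption~\ref{ass:main} the maps $h_j$ send $\Cp$ into $\Cp$, and $h_1(\ii Y)=o(Y)$. At least one of them is not an automorphism, because if $h_j$ is a M\"obius map then $m_{\mu_j}$ is rational of degree at most two. Hence no $\Phi_E$ is an automorphism.

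\section{The subordination functions up to the boundary}\label{sec:sub}

\begin{proposition}\label{prop:stab}
On every bounded subset of $\Cp$,
\begin{equation}\label{eq:comp}
\min\{|\omega_1|,|\omega_2|\}\le C,\qquad\delta(\omega_1)\asymp\delta(\omega_2)\asymp\delta(F),
\end{equation}
and each $f\in\{\omega_1,\omega_2,F\}$ satisfies
\begin{equation}\label{eq:der}
\frac{|f'|}{|f+\ii|^2}\le\frac{C}{\delta(F)^2}.
\end{equation}
Moreover $1/(f+\ii)$ is H\"older continuous with exponent $1/3$ on every bounded subset of $\Cp$.
\end{proposition}

\begin{proof}
Let $y_j=\im\omega_j$ and $T_j=z+h_j$, so that $T_1(\omega_1)=\omega_2$ and $T_2(\omega_2)=\omega_1$. The points $T_j(\ii)$ stay in a compact subset of $\Cp$. Lemma~\ref{lem:SP}, applied to $T_1$, $T_2$ and $F_{\mu_1}$, gives $\delta(\omega_1)\asymp\delta(\omega_2)\le C\delta(F)$.

By the Schwarz--Pick lemma, $|w-\overline{w'}|^2/(\im w\im w')$ does not increase under self-maps of $\Cp$. We apply this to $T_1$ at $(\omega_1,\ii Y)$ and to $T_2$ at $(\omega_2,\ii)$, and multiply:
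\[
\frac{|\omega_2-\overline{T_1(\ii Y)}|^2}{|\omega_2+\ii|^2}\cdot\frac{|\omega_1-\overline{T_2(\ii)}|^2}{|\omega_1+\ii Y|^2}\le\frac{\im T_1(\ii Y)\,\im T_2(\ii)}{Y}.
\]
Fix $Y$ so large that the right side is below $1/2$ on the given set. The left side tends to $1$ as $\min_j|\omega_j|\to\infty$, so this minimum is bounded. By \eqref{eq:sub} we get $|F+\ii|\asymp\max_j|\omega_j+\ii|$. Since $\im F\le y_1+y_2$, we obtain $\delta(F)\le C\delta(\omega_1)$, and \eqref{eq:comp} follows.

Differentiating \eqref{eq:sub} gives
\[
\big(1-h_1'(\omega_1)h_2'(\omega_2)\big)\,\omega_1'=1+h_2'(\omega_2).
\]
The numbers $D_j=|T_j'(\omega_j)|/J_{T_j}(\omega_j)$ are at most one, and $D_1D_2=|h_1'(\omega_1)h_2'(\omega_2)|$. Choose $j$ such that $h_j$ is not an automorphism. Then $|T_j'(\ii)|/\im T_j(\ii)\le|h_j'(\ii)|/\im h_j(\ii)<1$, and Lemma~\ref{lem:SP} yields
\[
|1-h_1'(\omega_1)h_2'(\omega_2)|\ge1-D_j\ge c\,\delta(\omega_1)\delta(\omega_2).
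\]
Also $|1+h_2'(\omega_2)|\le1+y_1/y_2\le C|\omega_1+\ii|^2$ by \eqref{eq:comp}. This proves \eqref{eq:der} for $\omega_1$, and in the same way for $\omega_2$. For $F$ it follows from $|F'|\le(\im F/y_1)|\omega_1'|$ and \eqref{eq:comp}.

Finally, $|f'|\le J_f$ shows that the left side of \eqref{eq:der} is also at most $C\delta(F)/\im z$. A geometric mean of the two bounds gives $|(1/(f+\ii))'|\le C(\im z)^{-2/3}$. To compare $z$ and $z'$, we integrate along the path that rises by $|z-z'|$ from $z$, crosses, and descends to $z'$. This gives the H\"older bound.
\end{proof}

Thus $\omega_1,\omega_2,F$ extend continuously to $\Cp\cup\R$ with values in $\Cp\cup\Rh$, as is known from \cite{Bel14,BBH22}. Let $E$ be real with $F(E)\in\Rh$. By \eqref{eq:comp}, the points $a_j=\omega_j(E)$ lie in $\Rh$, and we may label so that $a_1$ is finite. In case (B) both are finite, since $\omega_1=z+(t-1)\omega_2$. Put
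\[
\zeta=z-E,\qquad w_j=\phi_j(\omega_j(z)),\qquad g_1(w)=\phi_2\big(E+h_1(a_1+w)\big),\qquad g_2(w)=E+h_2(\phi_2^{-1}(w))-a_1 .
\]
The $g_j$ are self-maps of $\Cp$, and $g_2(g_1(w))=\Phi_E(a_1+w)-a_1$. The system \eqref{eq:sub} becomes
\begin{equation}\label{eq:local}
g_2(w_2)=w_1-\zeta,\qquad g_1(w_1)=\begin{cases}w_2-\zeta,&a_2\ne\infty,\\ w_2/(1+\zeta w_2),&a_2=\infty.\end{cases}
\end{equation}
Let $\chi=1$ in the first case and $\chi=0$ in the second. Let $v=F$ if $F(E)=0$, and $v=m-m(E)$ otherwise; by Lemma~\ref{lem:S} below this agrees with Section~\ref{sec:results}. From now on, limits $z\to E$ carry no restriction on the angle.

\begin{lemma}\label{lem:first}
We have $g_j(0)=0$, $\lambda_j:=g_j'(0)\in(0,\infty)$ and $\lambda=\lambda_1\lambda_2\le1$. As $z\to E$,
\begin{equation}\label{eq:first}
\im w_1\asymp\im w_2\asymp\im v,\qquad J_{g_j}(w_j)=O(1),\qquad g_j(w_j)\sim\lambda_jw_j,\qquad v\sim c_1w_1
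\end{equation}
for some $c_1>0$. Put $c_0=1+\chi\lambda_2$. If $\lambda<1$, then $w_1\sim c_0\zeta/(1-\lambda)$ and $w_2/w_1$ has a positive limit. If $\lambda=1$, then $\zeta=o(|w_1|)$ and $w_2\sim\lambda_1w_1$.
\end{lemma}

\begin{proof}
The first relation is \eqref{eq:comp}. By \eqref{eq:local},
\begin{equation}\label{eq:imag}
\im g_2(w_2)\le\im w_1,\qquad\im g_1(w_1)\le(1+o(1))\im w_2,
\end{equation}
and for real $z$ both relations are equalities. Hence the $J_{g_j}(w_j)$ are bounded and their product is at most $1+o(1)$. Since $w_j\to0$ and $g_j(w_j)\to0$, Lemma~\ref{lem:pick}(ii) gives the claims on $g_j$. Now \eqref{eq:local} reads
\[
w_1=\zeta+(\lambda_2+o(1))w_2,\qquad w_2=\chi\zeta+(\lambda_1+o(1))w_1 .
\]
So $(1-\lambda+o(1))w_1=(c_0+o(1))\zeta$, and the last two claims follow. If $a_2$ is finite, then $F-F(E)=w_1+g_1(w_1)$. So $c_1=(1+\lambda_1)/F(E)^2$ if $F(E)\ne0$, and $c_1=1+\lambda_1$ if $F(E)=0$. If $a_2=\infty$, then $m\sim-1/\omega_2=w_2$, so $c_1=\lambda_1$.
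\end{proof}

\begin{lemma}\label{lem:S}
For every real $E$, $\omega_1(E)$ is the Denjoy--Wolff point of $\Phi_E$, and likewise with the indices exchanged. Moreover $\cS=\{E\in\R:F(E)=0\}$, and hence $\cZ=\{E\in\R:F(E)\in\Rh\}$.
\end{lemma}

These facts are known \cite{BV98,Bel08,BBH22}, and now have a short proof.

\begin{proof}
If $F(E)\in\Cp$, then $\omega_1(E)\in\Cp$ is fixed by $\Phi_E$. Otherwise, by Lemma~\ref{lem:first}, both $g_2\circ g_1$ and $g_1\circ g_2$ fix $0$ with angular derivative $\lambda\le1$. This proves the first claim.

Recall that $\mu_j(\{a\})=\lim_{r\downarrow0}\ii r/F_{\mu_j}(a+\ii r)$. If $F(E)=0$, then the $a_j$ are finite, $E=a_1+a_2$ and $F_{\mu_j}(a_j+w)=w+g_j(w)$. Thus $\mu_j(\{a_j\})=1/(1+\lambda_j)$, and $\lambda\le1$ says that these masses add up to at least one, with equality exactly when $\lambda=1$. Conversely, let $a_1,a_2$ be atoms with masses $p_1+p_2\ge1$, and let $E=a_1+a_2$. Then $a_1$ is a boundary fixed point of $\Phi_E$ with angular derivative $(1/p_1-1)(1/p_2-1)\le1$. So $\omega_1(E)=a_1$, likewise $\omega_2(E)=a_2$, and $F(E)=0$.
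\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
By Lemma~\ref{lem:S}, $|F|\asymp|F+\ii|$ on $\mathcal C$. Hence $\im m\asymp\delta(F)$ and $|m'|\asymp|F'|/|F+\ii|^2$ there, and $m$ is a Lipschitz function of $1/(F+\ii)$. Both bounds now follow from Proposition~\ref{prop:stab}. The first bound shows that $(\im m)^3$ has a locally bounded gradient up to $\R\setminus\cS$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
The constants in Proposition~\ref{prop:stab} depend on the measures only through $h_j(\ii)$, $h_j'(\ii)$ and $h_1(\ii Y)$, so they are uniform for small $d$. By \cite[Proposition 4.13]{BV93}, $d_L(\mu_1^*\boxplus\mu_2^*,\mu_1\boxplus\mu_2)\le d$. As $d\to0$, the corresponding functions $1/(F^*+\ii)$ therefore converge to $1/(F+\ii)$ on $\Cp$. By equicontinuity they converge uniformly on bounded subsets of $\Cp\cup\R$. Thus $|F^*|\ge c$ near $\mathcal C$, and there $\rho^*$ is uniformly bounded and uniformly $1/3$-H\"older. The two distribution functions then differ by $O(d)$ near $\mathcal C$. Averaging over an interval of length $d^{3/4}$ gives $|\rho^*-\rho|\le Cd^{1/4}$.

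For optimality, let $\mu_2=\mu_2^*$ be the standard semicircle law, $\mu_1=\frac12(\delta_{-1}+\delta_1)$ and $\mu_1^*=(1-\varepsilon)\mu_1+\varepsilon\delta_0$, so that $d\le\varepsilon$. Here $m^*(z)=m_{\mu_1^*}(z+m^*(z))$, and by symmetry $m^*(0)=\ii y$ with $y=(1-\varepsilon)y/(1+y^2)+\varepsilon/y$. This means $y^4=\varepsilon$. So $\rho^*(0)=\varepsilon^{1/4}/\pi$, while $\rho(0)=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:dichotomy} and \ref{thm:general}}\label{sec:local}

Fix $E\in\cZ$ and put $k_j=\cR g_j$. Then \eqref{eq:defK} reads
\begin{equation}\label{eq:Kchain}
\cK=\cR(g_2\circ g_1)=k_1+\lambda_1\,k_2\circ g_1 .
\end{equation}
This is a nonconstant Pick function, because $\Phi_E$ is not an automorphism. We first relate $k_j$ to $\mu_j$. Let $\nu_j$ be the measure on $\R\setminus\{0\}$ given by
\[
\nu_j(\dd s)=s^{-2}(\phi_j)_*\mu_j(\dd s)\quad(E\notin\cS),\qquad\nu_j(\dd s)=(\phi_j)_*\mu_j(\dd s)\quad(E\in\cS),
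\]
so that $M_p=\sum_j\int|s|^{2-p}\nu_j(\dd s)$ once we know that $M_2<\infty$. Put $q_j=m_{\nu_j}$.

\begin{lemma}\label{lem:transfer}
We have $M_2<\infty$. There are $b_j>0$ and $d_j\in\R$ such that, as $w\to0$ with $J_{g_j}(w)$ bounded,
\begin{align}
k_j(w)&=b_jq_j(w)+d_j+O(|w|)+o\big(|w|J_{q_j}(w)\big),\label{eq:tr1}\\
J_{k_j}(w)&=(b_j+o(1))J_{q_j}(w)+O(1).\label{eq:tr2}
\end{align}
If $0\notin\supp\nu_j$, then $k_j$ and $g_j$ are analytic at $0$.
\end{lemma}

\begin{proof}
Write $k\approx q$ if $k=(P_{11}q+P_{12})/(P_{21}q+P_{22})$ for real polynomials in $w$ with $P_{21}(0)=0$ and $P_{11}(0)P_{22}(0)>0$. This is an equivalence relation. We claim that $k_j\approx q_j$. For a Pick function with $0<J_f(0)<\infty$, put $\cQ f=(f-f(0)-f'(0)w)/w^2$. Direct computation gives
\[
\cR f=\frac{\cQ f}{f'(0)+w\cQ f}\approx\cQ f,\qquad\qquad\cR(-1/f)=\cR f-\frac{f'(0)}{f(0)}\quad\text{if }f(0)\ne0 .
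\]
For finite $a_j$ let $m_j(w)=m_{\mu_j}(a_j+w)$ and $G_j=-1/m_j$. If $J_{m_j}(0)=\int(u-a_j)^{-2}\mu_j(\dd u)$ is finite and $E\notin\cS$, then $\cQ m_j=q_j$.

Suppose $a_2$ is finite. Then $G_j=F(E)+w+g_j$, so $k_j\approx\cQ g_j=\cQ G_j\approx\cR G_j$. If $E\notin\cS$, then $G_j(0)\ne0$. So $J_{m_j}(0)<\infty$ and $\cR G_j\approx\cR m_j\approx q_j$. If $E\in\cS$, then $\cR G_j=1/w+m_j/\mu_j(\{a_j\})=q_j/\mu_j(\{a_j\})$.

Suppose $a_2=\infty$. Then $G_1=-1/g_1+w+a_1-E$. Hence $m_1(0)=0$, $m_1'(0)=\lambda_1$ and $\cR m_1=k_1+\lambda_1(w+a_1-E)$, so $k_1\approx q_1$. Next, $\lambda_2=\lim_{Y\to\infty}Y\im h_2(\ii Y)$ is the variance of $\mu_2$. So its first two moments $u_1,u_2$ are finite, and
\[
m_{\mu_2}(-1/w)=w+w^2p(w),\qquad\text{where }p(w)=-u_1+u_2w+w^2q_2(w).
\]
It follows that $h_2(-1/w)=p/(1+wp)$, $g_2=u_1+p/(1+wp)$ and
\[
\cQ g_2=\frac{(1+u_1w)q_2+u_1u_2-\lambda_2p}{1+wp}\approx q_2 .
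\]
This proves the claim and that $M_2<\infty$. The statement on analyticity follows, since $g_j=\lambda_jw/(1-wk_j)$.

We now drop the index $j$, and let $w\to0$ with $J_g(w)$ bounded. Then $wk=1-\lambda_jw/g\to0$. Since $q\approx k$, also $wq\to0$, so $P_{21}q+P_{22}\to P_{22}(0)$. A real polynomial satisfies $P(w)=P(0)+O(|w|)$ and $\im P(w)=O(\im w)$. With $b=P_{11}(0)/P_{22}(0)$ and $d=P_{12}(0)/P_{22}(0)$ we obtain
\[
k=bq+d+O\big(|w|(1+|q|^2)\big),\qquad\im k=(b+o(1))\im q+O\big((1+|q|^2)\im w\big).
\]
It remains to show that $|q|^2=O(1)+o(J_q)$. If $J_q(0)<\infty$, this follows from Lemma~\ref{lem:pick}(ii). Otherwise $J_q(w)\to\infty$, and $|q|^2\le2\nu([-\varepsilon,\varepsilon])J_q+C_\varepsilon$ for every $\varepsilon>0$ and $|w|<\varepsilon/2$, by Cauchy--Schwarz.
\end{proof}

We abbreviate $w=w_1(z)$, $r=|w|$, $y=\im w$ and $\theta=\arg w$, and put
\[
J(z)=J_{k_1}(w_1)+J_{k_2}(w_2),\qquad\cJ(r)=\frac{\im\cK(\ii r)}{r},\qquad\cN(r)=\sum_j\int\frac{\nu_j(\dd s)}{s^2+r^2}.
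\]
Estimates for $z\in\Cp$ pass by continuity to real $z\ne E$ near $E$; those involving $J(z)$ do so where $y>0$. We have $g_1(\ii r)\sim\ii\lambda_1r$ and $|w_2|\asymp r$. So \eqref{eq:Kchain} and Lemma~\ref{lem:pick}(i) give
\begin{equation}\label{eq:JJ}
c\le\cJ(r)\asymp J_{k_1}(\ii r)+J_{k_2}(g_1(\ii r))\asymp J_{k_1}(\ii r)+J_{k_2}(\ii r)\le CJ(z).
\end{equation}
Together with \eqref{eq:tr2} this yields
\begin{equation}\label{eq:JN}
\cJ(r)\asymp1+\cN(r),\qquad J(z)\asymp1+\sum_jJ_{q_j}(w_j).
\end{equation}
In particular, $\cJ(0+)<\infty$ if and only if $M_4<\infty$, and $\int_0^1\cJ(r)\,\dd r<\infty$ if and only if $M_3<\infty$. In the latter case $\gamma$ exists, since $|\cK'(\ii r)|\le\cJ(r)$, and it is real, since $\liminf_{r\downarrow0}r\cJ(r)=0$.

The next proposition is the main step.

\begin{proposition}\label{prop:critical}
Let $\lambda=1$ and $K(z):=k_1(w_1)+\lambda_1k_2(w_2)$. As $z\to E$,
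\begin{gather}
K\sim-c_0\,\zeta/w^2,\qquad2\theta+\arg K=\pi+\arg\zeta+o(1),\label{eq:K1}\\
J(z)\le C|K|/r,\label{eq:K2}\\
|K|\asymp|\cK(\ii r)|,\qquad|K-\cK(\ii r)|\le C\sqrt{|\cK(\ii r)|\im\cK(\ii r)} .\label{eq:K3}
\end{gather}
\end{proposition}

\begin{proof}
Put $\Pi(u)=\frac1u-\frac1{u-\zeta}=\frac{-\zeta}{u(u-\zeta)}$. We insert \eqref{eq:local} into the definition of $k_j$ and use $\lambda_1\lambda_2=1$. This gives the exact identity
\begin{equation}\label{eq:exact}
K=\begin{cases}\Pi(w_1)+\lambda_1\Pi(w_2),&a_2\ne\infty,\\ \Pi(w_1)-\lambda_1\zeta,&a_2=\infty.\end{cases}
\end{equation}
Since $\zeta=o(r)$ and $w_2\sim\lambda_1w$, the first part of \eqref{eq:K1} follows. It gives the second part up to a multiple of $2\pi$. That multiple is constant on a small punctured half-disc, by connectedness. It is zero because $|2\theta+\arg K-\pi-\arg\zeta|\le3\pi/2$ when $\arg\zeta=\pi/2$.

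As $\im\zeta\ge0$, we have
\[
\im\Pi(w_j)\le\im w_j\big(|w_j-\zeta|^{-2}-|w_j|^{-2}\big)\le Cy|\zeta|/r^3 .
\]
Hence $\im K\le Cy|K|/r$. On the other hand $\im K\asymp yJ(z)$, by the definition of $K$ and \eqref{eq:first}. This proves \eqref{eq:K2}.

Finally, we apply Lemma~\ref{lem:pick}(i) to $k_1$ at $(w_1,\ii r)$ and to $k_2$ at $(w_2,g_1(\ii r))$. With \eqref{eq:JJ} and \eqref{eq:K2} we get
\[
|K-\cK(\ii r)|\le Cr\sqrt{J(z)\cJ(r)}\le C\sqrt{|K|\im\cK(\ii r)}\le C\sqrt{|K|\,|\cK(\ii r)|}.
\]
The outer inequality forces $|K|\asymp|\cK(\ii r)|$, and \eqref{eq:K3} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\lambda<1$, then $v/\zeta$ has a positive limit by Lemma~\ref{lem:first}. This gives \eqref{eq:master} and (1), and the limits in (2) and (3) are zero.

Let $\lambda=1$. Since $|\cK'(\ii r)|\le|\cK(\ii r)|/r$, the derivative of $\log(r^2|\cK(\ii r)|)$ with respect to $\log r$ lies in $[1,3]$. So \eqref{eq:defR} defines $R$ uniquely. By Proposition~\ref{prop:critical},
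\begin{equation}\label{eq:scale}
|\zeta|\asymp r^2|\cK(\ii r)|,
\end{equation}
hence $r\asymp R(|\zeta|)$. As $v\sim c_1w$, this proves \eqref{eq:master}.

We turn to (2). If $M_4=\infty$, then $|\cK(\ii r)|/r\ge\cJ(r)\to\infty$. If $M_4<\infty$ and $\gamma\ne0$, then again $|\cK(\ii r)|/r\to\infty$. In both cases \eqref{eq:scale} gives $r=o(|\zeta|^{1/3})$, so the limit is zero. Now let $M_4<\infty$ and $\gamma=0$. Then $\cK(\ii r)\sim\ii\kappa r$ with $\kappa:=\cJ(0+)>0$. By \eqref{eq:K2} and \eqref{eq:K3}, $J(z)$ is bounded. We may therefore apply Lemma~\ref{lem:pick}(ii) to $k_j$ at $w_j$. By \eqref{eq:Kchain}, $k_1(0)+\lambda_1k_2(0)=\gamma$ and $k_1'(0)+\lambda_1^2k_2'(0)=\kappa$, so $K\sim\kappa w$. Now \eqref{eq:K1} gives $r^3\sim c_0|\zeta|/\kappa$ and $3\theta=\pi+\arg\zeta+o(1)$. Hence, on both sides of $E$,
\begin{equation}\label{eq:cusp}
\frac1\pi\im v(x)\sim\frac{\sqrt3\,c_1}{2\pi}\Big(\frac{c_0|x-E|}{\kappa}\Big)^{1/3}.
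\end{equation}
This computation is valid for $E\in\cS$ as well.

For (3) we may, after reflecting both measures, assume that $\rho=0$ on $(E-\varepsilon,E)$. By \eqref{eq:first}, the Pick functions $w_j$ are real there. So they are analytic with positive derivative, and increase to $0$. Inverting them in \eqref{eq:local} shows that the $g_j$ continue analytically, with negative values, across an interval $(-\varepsilon',0)$. Thus $k_1$, $k_2$ and $\cK$ continue across such an interval with real values, and
\[
\gamma':=\lim_{s\uparrow0}\cK(s)=k_1(0-)+\lambda_1k_2(0-)=\lim_{x\uparrow E}K(x).
\]
To the left of $E$, the function $K$ is increasing, and it is positive by \eqref{eq:K1}. So $\gamma'\in(0,\infty]$. The Nevanlinna measure $\sigma$ of $\cK$ does not charge an interval to the left of $0$. Therefore $\gamma'<\infty$ if and only if $\int_{[0,1]}u^{-1}\sigma(\dd u)<\infty$. This is equivalent to $\int_0^1\cJ(r)\,\dd r<\infty$, and so to $M_3<\infty$.

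If $M_3=\infty$, then \eqref{eq:K3} along $x\uparrow E$ shows that $|\cK(\ii r)|\to\infty$. By \eqref{eq:scale}, $r=o(|\zeta|^{1/2})$ as $z\to E$ from any direction, so the limit is zero. If $M_3<\infty$, then $\gamma=\gamma'>0$ by dominated convergence. Now \eqref{eq:K3} gives $K\to\gamma$, and \eqref{eq:K1} gives
\begin{equation}\label{eq:edge}
\rho(x)\sim\frac{c_1}{\pi}\Big(\frac{c_0(x-E)}{\gamma}\Big)^{1/2},\qquad x\downarrow E.
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(1) Let $E\in\cV$. Since $M_2<\infty$, condition (U) shows that $0\notin\supp\nu_j$. By Lemma~\ref{lem:transfer}, the $g_j$ are analytic at $0$. Eliminating $w_2$ from \eqref{eq:local} gives
\[
w=\zeta+g_2\big(g_1(w)+\zeta\big)\qquad\text{or}\qquad w=\zeta+g_2\Big(\frac{g_1(w)}{1-\zeta g_1(w)}\Big).
\]
At the origin, the derivative of the right side in $\zeta$ is $c_0>0$. By the implicit function theorem, $\zeta=H(w)$ for an analytic function $H$ with real coefficients, and
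\[
H(w)=c_0^{-1}\big(w-g_2(g_1(w))\big)(1+O(w)).
\]
Also $v=m_{\mu_1}(a_1+w)-m_{\mu_1}(a_1)$ is analytic in $w$, with real coefficients and derivative $c_1>0$ at $0$. If $\lambda<1$, then $H$ is invertible at $0$ and $\rho=0$ near $E$, contrary to $E\in\cV$. So $\lambda=1$ and
\[
H(w)=-c_0^{-1}w^2\cK(w)(1+O(w)),\qquad\cK(w)=\gamma+\kappa w+O(w^2),\quad\kappa>0 .
\]
If $\gamma\ne0$, then $v$ is a convergent power series in $\sqrt{-\zeta/\gamma}$ with real coefficients and a nonzero linear term. This gives the first alternative. If $\gamma=0$, then $v$ is a convergent power series in $\zeta^{1/3}$, and \eqref{eq:cusp} gives the second. In both cases $E$ is isolated in $\cV$, and the finiteness claim follows by compactness.

(2) We construct $E\in\cZ\setminus\cS$ with $\lambda<1$, such that some $a_j$ lies in the closure of $\supp\mu_j$ in $\Rh$. Then $\rho(x)=o(|x-E|)$ by Theorem~\ref{thm:general}. Moreover $E\in\cV$. Indeed, if $\rho$ vanished near $E$, then $w_j$ would be analytic and invertible at $E$. So $m_{\mu_j}\circ\phi_j^{-1}=m\circ w_j^{-1}$ would be analytic and real near $0$, contradicting the position of $a_j$. In both constructions below one factor has no atoms, so $\cS$ is empty.

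Suppose first that $a\in\supp\mu_1$ and $p=\int(u-a)^{-2}\mu_1(\dd u)<\infty$. Let $\mu_2$ be the centered semicircle law with variance $\tau<1/p$, and let $E=a-\tau m_{\mu_1}(a)$. Here $\omega_1=z+\tau m_{\mu_1}(\omega_1)$, so $\tau J_{m_{\mu_1}}(\omega_1)\le1$. By Lemma~\ref{lem:pick}(ii),
\[
|z-E|=\big|\omega_1-a-\tau\big(m_{\mu_1}(\omega_1)-m_{\mu_1}(a)\big)\big|\ge(1-\sqrt{\tau p})\,|\omega_1-a| .
\]
Hence $a_1=a$, and $\lambda<1$ by Lemma~\ref{lem:first}.

Suppose next that the given measure, now called $\mu_2$, has unbounded support and finite variance $\tau$. Let $E$ be its mean, and let $\mu_1$ be uniform on $[-2A,-A]\cup[A,2A]$ with $2A^2>\tau$. Then $m_{\mu_1}(0)=0$ and $m_{\mu_1}'(0)=1/(2A^2)$. The maps $-1/(E+h_1(w))$ and $E+h_2(-1/w)$ fix $0$, with angular derivatives $1/(2A^2)$ and $\tau$. Their composition is $\Phi_E$. By Lemma~\ref{lem:S}, $a_1=0$ and $\lambda=\tau/(2A^2)<1$. Since $m(E)=m_{\mu_1}(0)=0$, we have $a_2=\infty$.
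\end{proof}

\section{Proof of Theorem \ref{thm:power}}\label{sec:power}

Reflecting both measures exchanges $\beta_+$ and $\beta_-$ and changes the signs of $\gamma$ and $L$. It therefore suffices to treat $x=E+\xi$, for every row and its mirror image. By Lemma~\ref{lem:first} and \eqref{eq:master}, $r\asymp R$ and $\varrho\asymp y$. For $E\in\cS$ we use here that $\pi\rho=\im v/|v|^2$.

Put $\alpha_\pm=\beta_\pm-2$ and $\alpha=\beta-2$. Near $0$, the density of $\nu_1+\nu_2$ is comparable to $|s|^{\alpha_\pm}$ for $\pm s>0$. Since $M_2<\infty$, we have $\alpha>-1$, that is, $\beta>1$. By \eqref{eq:JN},
\begin{equation}\label{eq:Jpow}
\cJ(r)\asymp r^{\alpha-1}\quad(\alpha<1),\qquad\cJ(r)\asymp|\log r|\quad(\alpha=1),\qquad\cJ(r)\asymp1\quad(\alpha>1).
\end{equation}

\textit{Step 1: a lower bound.} Let $z\to E$ with $\arg\zeta\to0$. Then $\theta\le\pi/2+o(1)$ and $\arg w_2=\theta+o(1)$, by Lemma~\ref{lem:first} and \eqref{eq:K1}. Outside the interval $[|w_j|/2,2|w_j|]$ we have $|s-w_j|\asymp|s|+r$. On that interval the density of $\nu_j$ is comparable to a constant, and the integral of $|s-w_j|^{-2}\,\dd s$ is comparable to $1/y$. So \eqref{eq:JN} gives
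\begin{equation}\label{eq:split}
J(z)\asymp\cJ(r)+r^{\alpha_+}/y .
\end{equation}
We also have $J(z)\le C|\zeta|/r^3$. For $\lambda=1$ this is \eqref{eq:K2}. For $\lambda<1$ it follows from \eqref{eq:JR} and \eqref{eq:first}, which show that $r^2J(z)$ is bounded. Letting $\im z\downarrow0$ at fixed $x$, we obtain
\begin{equation}\label{eq:lower}
y\ge c\,r^{\beta_++1}/\xi .
\end{equation}
To prove the reverse inequality, where it holds, we may assume $y>0$. For $\beta_+=\infty$ the arguments below then give a contradiction, so that $y=0$, as claimed.

\textit{Step 2: row \textup{(a)}.} For real $z$ with $y>0$, \eqref{eq:imag} gives $J_{g_1}(w_1)J_{g_2}(w_2)=1+o(1)$. By \eqref{eq:JR}, the left side equals $(\lambda+o(1))\prod_j(1+|w_j|^2J_{k_j}(w_j))$. Since $\lambda<1$, it follows that $r^2J(z)\ge c$. As $r^2\cJ(r)\to0$, \eqref{eq:split} gives $y\le Cr^{\beta_+}$. With \eqref{eq:lower} and $r\asymp\xi$ this proves (a). From now on $\lambda=1$.

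\textit{Step 3: rows \textup{(c)}, \textup{(d)} and \textup{(e)}.} We claim that, for a large constant $C_0$ and small $\xi$,
\begin{equation}\label{eq:criteria}
y\asymp r\ \text{ if }\re\cK(\ii r)\ge C_0\im\cK(\ii r),\qquad y\asymp r^{\beta_++1}/\xi\ \text{ if }\re\cK(\ii r)\le-C_0\im\cK(\ii r).
\end{equation}
In both cases $|K/\cK(\ii r)-1|\le CC_0^{-1/2}$ by \eqref{eq:K3}. By \eqref{eq:K1}, $\theta$ is then close to $\pi/2$ in the first case and close to $0$ in the second. The first claim follows. For real $z$ we have
\begin{equation}\label{eq:imPi}
\im\Pi(w_j)=\im w_j\,\frac{2\xi\re w_j-\xi^2}{|w_j|^2|w_j-\xi|^2}.
\end{equation}
So in the second case, when $y>0$, \eqref{eq:exact} gives $J(z)\asymp\xi/r^3\asymp|\cK(\ii r)|/r$, with constants independent of $C_0$. Since $\cJ(r)\le|\cK(\ii r)|/(C_0r)$, the last term in \eqref{eq:split} must dominate. This proves \eqref{eq:criteria}.

If $\beta>2$, then $M_3<\infty$ and $\cK(\ii r)\to\gamma$. For $\gamma\ne0$, \eqref{eq:scale} and \eqref{eq:criteria} give (e) and its mirror image.

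If $\beta=2$, then $\im\cK(\ii r)\asymp1$. By \eqref{eq:Kchain}, \eqref{eq:tr1} and Lemma~\ref{lem:pick}(i),
\[
\re\cK(\ii r)=\int\frac{s}{s^2+r^2}\,(b_1\nu_1+\lambda_1b_2\nu_2)(\dd s)+O(1).
\]
This is comparable to $-|\log r|$ if $\beta_-=2<\beta_+$, and to $|\log r|$ in the mirror case. So (c) follows from \eqref{eq:scale} and \eqref{eq:criteria}. In case (d) we have $\re\cK(\ii r)=L+O(1)$, because $|\cK'(\ii r)|\le C/r$ and $r\asymp R$. Hence $\xi\asymp r^2(1+|L|)$. We use \eqref{eq:criteria} where $|L|$ is large, and \eqref{eq:lower}, which gives $y\asymp r$, where $|L|$ is bounded. This proves (d).

\textit{Step 4: row \textup{(b)}.} Here $\alpha<0$, and
\[
cr^\alpha\le\im\cK(\ii r)\le|\cK(\ii r)|\le C+\int_r^1\cJ(r')\,\dd r'\le Cr^\alpha .
\]
Thus $|K|\asymp r^\alpha$, $\xi\asymp r^\beta$ and $J(z)\le Cr^{\alpha-1}$. If $\beta_+=\beta$, then \eqref{eq:lower} gives $y\asymp r$, as required.

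Let $\beta_+>\beta$ and $y>0$. Put $b_1'=b_1$ and $b_2'=\lambda_1b_2$, and define
\[
Q_\pm=\sum_jb_j'\int_{\pm s>0}\frac{\nu_j(\dd s)}{s-w_j},\qquad\cN_+(r)=\sum_j\int_{s>0}\frac{\nu_j(\dd s)}{s^2+r^2}=o(r^{\alpha-1}).
\]
Comparing $w_j$ with $\ii r$ by Lemma~\ref{lem:pick}(i), we find
\[
|Q_+|\le C\sum_j\int_{s>0}\frac{\nu_j(\dd s)}{s+r}+Cr\sqrt{J(z)\cN_+(r)}=o(r^\alpha).
\]
So $K\sim Q_-$ by \eqref{eq:tr1}. For $s<0$ the argument of $1/(s-w_j)$ lies in $[\pi-\arg w_j,\pi]$. Hence $\arg K\ge\pi-\theta-o(1)$, and \eqref{eq:K1} forces $\theta\to0$.

Since $r^2J(z)\to0$, \eqref{eq:JR} and \eqref{eq:imag} give $\im w_2\sim\lambda_1y$. Therefore $\im w_j/|w_j|\sim\theta$ for both $j$. By \eqref{eq:exact} and \eqref{eq:imPi},
\[
\im K\sim2\theta|K| .
\]
For $s<0$ we have $|s-w_j|\ge|w_j|$, so $\im(s-w_j)^{-1}\le(1+o(1))\theta|s-w_j|^{-1}$. All the numbers $(s-w_j)^{-1}$ have argument $\pi-o(1)$. It follows that
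\[
\im Q_-\le(1+o(1))\theta|Q_-|=(1+o(1))\theta|K| .
\]
By \eqref{eq:tr2}, $\im K=(1+o(1))(\im Q_-+\im Q_+)+O(y)$, and here $y=o(\theta|K|)$. Consequently $\im Q_+\ge c\,\theta|K|\ge c\,yr^{\alpha-1}$. On the other hand, the splitting used in Step~1 gives $\im Q_+\le C(y\cN_+(r)+r^{\alpha_+})$. Hence $y\le Cr^{1+\alpha_+-\alpha}$. This matches \eqref{eq:lower} and proves (b).

\textit{Step 5: rows \textup{(f)}.} Here $\alpha>0$ and $\gamma=0$, so by \eqref{eq:Jpow},
\[
r\cJ(r)\le|\cK(\ii r)|\le\int_0^r\cJ(r')\,\dd r'\le Cr\cJ(r).
\]
Thus $|K|\asymp r\cJ(r)$, $J(z)\asymp\cJ(r)$ and $\xi\asymp r^3\cJ(r)$, which gives the stated values of $R$. It remains to prove that $y\asymp r$. For $\beta>3$ this is \eqref{eq:cusp}, and for $\beta_+=\beta<3$ it is \eqref{eq:lower}. In all remaining cases,
\begin{equation}\label{eq:small}
\cJ(r)\to\infty\qquad\text{and}\qquad r^{\alpha_+-1}=o(\cJ(r)).
\end{equation}
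Suppose that $y\asymp r$ fails. Then there is a sequence $z\to E$ in $\Cp$ with $\arg\zeta\to0$ and $\theta\to0$. Along it $\arg K\to\pi$ by \eqref{eq:K1}, so $\re K\le-c\,r\cJ(r)$. The condition $\gamma=0$ reads $\sum_jb_j'\int s^{-1}\nu_j(\dd s)+d_1+\lambda_1d_2=0$. Hence \eqref{eq:tr1} gives
\[
K=\sum_jb_j'\int\frac{w_j}{s(s-w_j)}\,\nu_j(\dd s)+o(r\cJ(r)).
\]
For $s\notin[0,2|w_j|]$ the integrand has argument $o(1)$, uniformly in $s$, and so it has positive real part. The interval $(0,|w_j|/2)$ contributes $O(r^{\alpha_+})$. By Cauchy--Schwarz and \eqref{eq:JN}, the interval $[|w_j|/2,2|w_j|]$ contributes $O\big(\sqrt{r^{\alpha_++1}\cJ(r)}\big)$. Both terms are $o(r\cJ(r))$ by \eqref{eq:small}. So $\re K\ge-o(r\cJ(r))$, a contradiction. This completes the proof of Theorem~\ref{thm:power}.\qed

\end{document}
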